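\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\zz}{\mathfrak z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Weak Jacobi forms of lattice index and the uncertainty principle}
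\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1985 Eichler and Zagier showed that the classical weak Jacobi forms of given index are generated over $\CC[E_4,E_6]$ in non-positive weight. In 2021 Sun and Wang proved the same for Weyl invariant $E_8$ Jacobi forms of index $t\geq 2$, and conjectured it for every irreducible even lattice that is not unimodular. We disprove this conjecture and prove a corrected version for all lattices. The conjecture fails in rank $11$, and in large rank it fails even for lattices of the form $L(2)$. On the other hand, for every even positive definite lattice $L$ of rank $n$ the generators of index $L(t)$ have weight at most $200\,ne^{-\sqrt t}$, so they have non-positive weight as soon as $t>\log^2(200n)$. This follows from a bound for the weights in terms of the theta series of the lattice. The proof combines the uncertainty principle with a valence inequality for vector-valued modular forms in which the dimension of the representation does not appear.
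\end{abstract}

\maketitle

\section{Introduction}

Weak Jacobi forms first appeared in the book of Eichler and Zagier \cite{EZ85}. They can be defined for any even positive definite lattice $L$, and those of index $L$ form a free module $J^{\w}_{*,L}$ of rank $\det(L)$ over the ring $M_*=\CC[E_4,E_6]$ of modular forms. The basic problem of the subject is to find the weights of its generators. It was solved in rank one in \cite{EZ85} and in rank two by Wang and Williams \cite{WW21}. In higher rank most results concern the forms invariant under a large group. Wirthm\"uller \cite{Wir92} treated the Weyl groups of all irreducible root systems except $E_8$. The case of $E_8$ was studied by Wang \cite{Wan21} and by Sun and Wang \cite{SW21a}, and Sakai \cite{Sak24} has since identified the full ring with the ring of joint covariants of a binary sextic and a binary quartic. Further explicit cases can be found in \cite{SW21b, LWZ26}.

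One source of interest in this problem is the modular bootstrap in string theory. There an elliptic genus is written as a quotient whose numerator is a weak Jacobi form of known weight and index, and the numerator is then fixed by its first Fourier coefficients (see the introductions of \cite{SW21a, WW21}). One therefore wants to know which leading terms occur in a given weight. In rank $n$, the obstruction principle of Borcherds \cite{Bor99} shows that in weight $k>n/2+2$ the $q^0$-term is subject only to the obvious conditions. The true threshold is governed by
$$
\kappa(L):=\text{the largest weight of a generator of } J^{\w}_{*,L}.
$$
One always has $0\leq\kappa(L)\leq n/2$, and $\kappa(L)=n/2$ when $L$ is unimodular. The equality $\kappa(L)=0$ holds exactly when there is no further condition on the $q^0$-term in any weight $k\geq 3$, however large the rank may be (Proposition \ref{prop:q0}).

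Sun and Wang showed that the $W(E_8)$-invariant forms of any index $t\geq 2$ are generated in non-positive weight \cite[Proposition 6.4]{SW21a}. This led them to conjecture that $\kappa(L)=0$ for every irreducible $L$ which is not unimodular \cite[Conjecture 6.5]{SW21a}. We will see that it is not enough to exclude the unimodular lattices, but that it is enough to stay away from them by a polylogarithmic factor.

Let $L(t)$ be the lattice $L$ with its bilinear form multiplied by $t$. For $y>0$ we put
\begin{equation}\label{eq:Theta}
\theta_L(y)=\sum_{v\in L}e^{-\pi y(v,v)},\qquad
\Theta(y)=2\sum_{d=1}^{\infty}\Big(\frac{2\pi d^2}{y}-1\Big)e^{-\pi d^2/y}.
\end{equation}
The function $\Theta$ increases from $0$ to $1$. Up to a change of variable, its derivative is the kernel in Riemann's integral for the $\xi$-function (see \cite{BPY01}).

\begin{theorem}\label{th:Main}
Let $L$ be an even positive definite lattice of rank $n$.
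\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\kappa(L)\leq \frac{24}{\pi}\int_0^\infty \log\theta_L(y/8)\,\Theta'(y)\,\frac{dy}{y}.
\end{equation}
\item For every positive integer $t$ we have $\kappa(L(t))\leq 200\,ne^{-\sqrt t}$. In particular, $J^{\w}_{*,L(t)}$ is generated in non-positive weight whenever
$$
t>\log^2(200n).
$$
\item If every non-zero sublattice $K\subset L$ satisfies $\det(K)^{1/\rk K}\geq 4000(\log n+5)^3$, then $J^{\w}_{*,L}$ is generated in non-positive weight.
\end{enumerate}
\end{theorem}

Here $\det$ is the determinant of a Gram matrix and logarithms are natural. The forms invariant under a subgroup of $\mathrm{O}(L)$ are a direct summand of $J^{\w}_{*,L}$, so the theorem applies to them as well. Our second result shows that some hypothesis of this kind is necessary.

\begin{theorem}\label{th:counter}
\noindent
\begin{enumerate}
\item For every $r\geq 1$ there is an irreducible even lattice $L_r$ of rank $8r+3$ and determinant $6$ such that $J^{\w}_{*,L_r}$ has a generator of weight $4r-3$.
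\item For every sufficiently large $n$ divisible by $8$ there is an even unimodular lattice $U$ of rank $n$ with $\kappa(U(2))>n/32$. In particular, $\kappa(U(2))>0$ for some irreducible even unimodular lattice $U$.
\end{enumerate}
\end{theorem}

Thus the conjecture of Sun and Wang is false, and it remains false for $t=2$, the first index covered by their result on $E_8$. We do not know whether $\log^2(200n)$ can be replaced by an absolute constant.

We now describe the method. A generator of weight $k$ is dual to a vector-valued modular form of weight $n/2-k$ which vanishes at the cusp at least as fast as the vector-valued theta series of $L$. We must show that such a form cannot have smaller weight than the theta series itself. The usual lower bound for the weight of a vector-valued form comes from its Wronskian \cite{Mas07, Gan14}. It loses a term as large as the dimension of the representation, which for $L(t)$ is at least $t^n$. We use the following inequality instead, in which $\tau=x+iy$, $q=e^{2\pi i\tau}$ and $j(g,\tau)=c\tau+d$.

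\begin{theorem}\label{th:valence}
Let $w,m_1,\dots,m_N\in\RR$, and let $f=(f_1,\dots,f_N):\HH\to\CC^N$ be a non-zero function such that each $q^{-m_i}f_i$ is a holomorphic function of $q$ on the unit disc. Assume that $\|f(g\tau)\|=|j(g,\tau)|^w\|f(\tau)\|$ for all $g\in\SL_2(\ZZ)$. Then
\begin{equation}\label{eq:valence}
w\geq 12\int_0^\infty\!\!\int_0^1 m_f(x+iy)\,\Theta'(y)\,dx\,dy,\qquad\text{where}\quad m_f=\frac{\sum_i m_i|f_i|^2}{\sum_i|f_i|^2}.
\end{equation}
\end{theorem}

For $N=1$ this is the classical inequality $w\geq 12m_1$. For the continuous family of Gaussians $f_\ell=q^{(\ell,\ell)/2}$, $\ell\in\RR^n$, one has $m_f=n/(8\pi y)$, and the right side of \eqref{eq:valence} is exactly $n/2$. The uncertainty principle will show that, on average, no form for the Weil representation is much more concentrated than this Gaussian. The error is the integral in \eqref{eq:main}.

In \S\ref{sec:pre} we recall the theta decomposition and construct the dual forms. Theorems \ref{th:valence} and \ref{th:Main} are proved in \S\ref{sec:valence} and \S\ref{sec:proof}. The counterexamples are given in \S\ref{sec:counter}, and \S\ref{sec:conj} discusses what remains open. The Appendix constructs the unimodular lattices used in Theorem \ref{th:counter} (2).

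\section{Preliminaries}\label{sec:pre}

Throughout, $L$ is an even positive definite lattice of rank $n$ with dual lattice $L'$. We write $|v|^2=(v,v)$ for real vectors, $\zeta^\ell=e^{2\pi i(\ell,\zz)}$ and $\Gamma=\SL_2(\ZZ)$.

\begin{definition}
A \emph{weak Jacobi form} of weight $k\in\ZZ$ and index $L$ is a holomorphic function $\varphi$ on $\HH\times(L\otimes\CC)$ which satisfies
\begin{align*}
\varphi(\tau,\zz+\lambda\tau+\mu)&=e^{-\pi i((\lambda,\lambda)\tau+2(\lambda,\zz))}\varphi(\tau,\zz), &&\lambda,\mu\in L,\\
\varphi\Big(g\tau,\frac{\zz}{c\tau+d}\Big)&=(c\tau+d)^ke^{\pi ic(\zz,\zz)/(c\tau+d)}\varphi(\tau,\zz), &&g=\begin{pmatrix}*&*\\ c&d\end{pmatrix}\in\Gamma,
\end{align*}
and whose Fourier expansion contains no negative power of $q$.
\end{definition}

The forms of index $t$ for $L$ in the sense of \cite{SW21a} are the forms of index $L(t)$. The module $J^{\w}_{*,L}$ is free of rank $N=|L'/L|$ over $M_*$ \cite[Proposition 2.2]{WW21}. By its \emph{generators} we mean a homogeneous basis $\varphi_1,\dots,\varphi_N$. Their weights $k_1,\dots,k_N$ do not depend on the basis. By \cite[Theorem 2.4]{WW21}, the module of an orthogonal sum is the tensor product of the modules of the summands, so
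\begin{equation}\label{eq:additive}
\kappa(L_1\oplus L_2)=\kappa(L_1)+\kappa(L_2).
\end{equation}

For $\gamma\in L'/L$ we define
$$
Q(\gamma)=\min_{\ell\in\gamma}\frac{|\ell|^2}{2},\qquad \vartheta_\gamma(\tau,\zz)=\sum_{\ell\in\gamma}q^{|\ell|^2/2}\zeta^\ell .
$$
The column vector $\vartheta=(\vartheta_\gamma)$ satisfies
\begin{equation}\label{eq:theta}
\vartheta\Big(g\tau,\frac{\zz}{c\tau+d}\Big)=(c\tau+d)^{n/2}e^{\pi ic(\zz,\zz)/(c\tau+d)}\rho(g)\vartheta(\tau,\zz).
\end{equation}
Here a branch of the square root is fixed, and $\rho(g)$ is the unitary matrix given by the Weil representation, which depends only on the discriminant form of $L$. The theta decomposition $\varphi=\sum_\gamma h_\gamma\vartheta_\gamma$ identifies the weak Jacobi forms of weight $k$ with the holomorphic functions $h=(h_\gamma)$ on $\HH$ such that
\begin{equation}\label{eq:h}
h(g\tau)=j(g,\tau)^{k-n/2}\,\overline{\rho(g)}\,h(\tau),\qquad q^{Q(\gamma)}h_\gamma\in\CC[[q]].
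\end{equation}
They satisfy $h_{-\gamma}=(-1)^kh_\gamma$. If $a_\gamma$ is the constant term of $q^{Q(\gamma)}h_\gamma$, then the $q^0$-term of $\varphi$ is
\begin{equation}\label{eq:q0}
\sum_{\gamma\in L'/L}a_\gamma\sum_{\substack{\ell\in\gamma\\ |\ell|^2=2Q(\gamma)}}\zeta^\ell,\qquad a_{-\gamma}=(-1)^ka_\gamma .
\end{equation}

\begin{lemma}\label{lem:invertible}
Write $\varphi_i=\sum_\gamma h_{i,\gamma}\vartheta_\gamma$. The matrix $H(q)=(q^{Q(\gamma)}h_{i,\gamma})_{i,\gamma}$ is invertible at every point of the unit disc.
\end{lemma}

\begin{proof}
Suppose that $\sum c_i\varphi_i(\tau_0,\cdot)=0$ is a non-trivial relation for some $\tau_0\in\HH$. The stabilizer of $\tau_0$ in $\Gamma$ is cyclic of order $e\in\{2,4,6\}$. By decomposing the relation into eigenspaces for this group, we may assume that the $k_i$ with $c_i\neq 0$ lie in one class modulo $e$. For large $k$ in this class there are $F_i\in M_{k-k_i}$ with $F_i(\tau_0)=c_i$, and $\psi=\sum F_i\varphi_i$ vanishes over the orbit of $\tau_0$. Some form $F$ among $E_4$, $E_6$ and $E_4^3-\alpha\Delta$, $\alpha\in\CC$, has simple zeros on this orbit, no other zeros, and constant term $1$. Then $\psi/F$ is a weak Jacobi form. Since the $\varphi_i$ are a basis, $F$ divides every $F_i$, which is a contradiction.

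If $H(0)$ is singular, then the $q^0$-terms of the $\varphi_i$ are linearly dependent. The same argument applies with $e=2$ and $F=\Delta$.
\end{proof}

In particular, the functions $\varphi_i(\tau,\cdot)$ span the same space as the $\vartheta_\gamma(\tau,\cdot)$. Hence some $\varphi_i(\tau,0)$ is a non-zero modular form, and $\kappa(L)\geq0$.

\begin{lemma}\label{lem:dual}
If $J^{\w}_{*,L}$ has a generator of weight $k$, then there is a nowhere vanishing function $f=(f_\gamma):\HH\to\CC^N$ such that
\begin{equation}\label{eq:f}
f(g\tau)=j(g,\tau)^{n/2-k}\rho(g)f(\tau),\quad g\in\Gamma,
\end{equation}
and every $q^{-Q(\gamma)}f_\gamma$ is a holomorphic function of $q$ on the unit disc.
\end{lemma}

\begin{proof}
Let $k=k_1$. By Lemma \ref{lem:invertible}, the equations $\sum_\gamma h_{i,\gamma}f_\gamma=\delta_{i,1}$ have a unique solution, and $(q^{-Q(\gamma)}f_\gamma)$ is the first column of $H^{-1}$. Equation \eqref{eq:f} follows from this uniqueness, from \eqref{eq:h} and from the unitarity of $\rho(g)$.
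\end{proof}

\begin{proposition}\label{prop:q0}
We have $\kappa(L)=0$ if and only if, for every $k\geq3$, every expression \eqref{eq:q0} is the $q^0$-term of a weak Jacobi form of weight $k$. In this case there is a weak Jacobi form $\varphi$ of weight $0$ with $\varphi(\tau,0)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:invertible}, the $q^0$-terms of the $\varphi_i$ with $k_i\equiv k \bmod 2$ form a basis of the space of expressions \eqref{eq:q0}. They all occur in weight $k$ if and only if each $M_{k-k_i}$ contains a form with constant term $1$. This is so when $k\geq3$ and $k_i\leq0$, and it fails for $k=k_i+2$. For the last claim, take a generator with $\varphi_i(\tau,0)\neq0$. Its weight must be $0$.
\end{proof}

\section{The proof of Theorem \ref{th:valence}}\label{sec:valence}

Poisson summation gives a second expression for the function in \eqref{eq:Theta}, namely
$$
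\Theta(y)=1-4\pi y^{3/2}\sum_{d=1}^\infty d^2e^{-\pi d^2y}.
$$
Thus $\Theta(0+)=0$ and $\Theta(\infty)=1$. With $\omega(u)=2u(2u-3)e^{-u}$, the two expressions give
\begin{equation}\label{eq:derivative}
\Theta'(y)=\frac1y\sum_{d=1}^\infty\omega(\pi d^2/y)=\frac{1}{\sqrt y}\sum_{d=1}^\infty\omega(\pi d^2y).
\end{equation}
The first series has positive terms for $y\leq1$ and the second for $y\geq1$. So $\Theta'$ is a probability density. These facts are classical, and $\Theta$ also describes the maximum of a Brownian excursion \cite{BPY01}.

The property of $\Theta$ that we need is obtained by Rankin--Selberg unfolding. Let $\cF$ be the standard fundamental domain of $\Gamma$.

\begin{lemma}\label{lem:weight2}
Let $\beta:\HH\to\CC$ be measurable and bounded on $\cF$, and suppose that $\beta(g\tau)=j(g,\tau)^2\beta(\tau)$ for all $g\in\Gamma$. Then
$$
\int_0^\infty\!\!\int_0^1\beta(x+iy)\,\Theta'(y)\,dx\,dy=0,
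$$
and the integral converges absolutely. Moreover,
\begin{equation}\label{eq:pi3}
\int_0^\infty\Theta'(y)\frac{dy}{y}=\frac{\pi}{3}.
\end{equation}
\end{lemma}

\begin{proof}
The function $(2\pi|u|^2-1)e^{-\pi|u|^2}$ on $\RR^2$ is the negative of its Fourier transform, and the lattice $y^{-1/2}(\ZZ\tau+\ZZ)$ is isometric to its dual. By Poisson summation the sum of the function over this lattice is zero, so its sum over the non-zero vectors is $1$. Put $y_g=\im g\tau=y/|j(g,\tau)|^2$. Writing each vector as a multiple of a primitive one, we obtain the partition of unity
\begin{equation}\label{eq:unity}
\sum_{g\in\Gamma_\infty\backslash\Gamma}\Theta(y_g)=1,
\end{equation}
where $\Gamma_\infty$ is the stabilizer of the cusp, including $-1$.

By \eqref{eq:derivative}, $y\Theta'(y)=O(e^{-2\max(y,1/y)})$. Since $1/y_g=c^2y+(cx+d)^2/y$, it follows that $\sum_g y_g\Theta'(y_g)=O(e^{-y})$ on $\cF$. Also $|j(g,\tau)|^2y_g^2=y\,y_g$. Hence the integral converges absolutely and equals
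$$
\int_{\cF}\beta(\tau)\sum_{g\in\Gamma_\infty\backslash\Gamma}j(g,\tau)^2y_g^2\,\Theta'(y_g)\,\frac{dx\,dy}{y^2}.
$$
Now $j(g,\tau)^2y_g^2=-2iy^2\,\partial y_g/\partial\bar\tau$. So the inner sum is $-2iy^2$ times the $\bar\tau$-derivative of \eqref{eq:unity}, and it vanishes. The choice $\beta=E_2-3/(\pi y)$ gives \eqref{eq:pi3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:valence}]
The vector $f$ has finitely many zeros modulo $\Gamma$. Dividing it by one of the forms $F$ used in the proof of Lemma \ref{lem:invertible} for a point of $\HH$ removes a zero and lowers $w$. It changes neither $m_f$ nor the hypotheses. We may therefore assume that $f$ vanishes nowhere. Put $G=\log\|f\|^2$.

Fix $y_0>0$. The function
$$
\log\sum_i|f_i|^2e^{4\pi m_i(y-y_0)}=\log\sum_i\big|q^{-m_i}f_i\big|^2e^{-4\pi m_iy_0}
$$
is subharmonic on the unit disc. Its mean over $0\leq x\leq 1$ is therefore non-increasing in $y$. Differentiating at $y=y_0$, we find
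\begin{equation}\label{eq:horocycle}
4\pi\int_0^1m_f(x+iy_0)\,dx\leq-\int_0^1\frac{\partial G}{\partial y}(x+iy_0)\,dx .
\end{equation}

The function $\Psi=G+w\log y$ is $\Gamma$-invariant, so $\partial\Psi/\partial\tau$ transforms with weight $2$. It is bounded on $\cF$, because the $q$-expansions give $\|f'\|=O(\|f\|)$ as $y\to\infty$. Taking imaginary parts in Lemma \ref{lem:weight2}, we get
$$
-\int_0^\infty\!\!\int_0^1\frac{\partial G}{\partial y}\,\Theta'(y)\,dx\,dy=w\int_0^\infty\Theta'(y)\frac{dy}{y}=\frac{\pi w}{3}.
$$
Since $\Theta'>0$, the theorem follows by integrating \eqref{eq:horocycle} against $\Theta'(y_0)\,dy_0$.
\end{proof}

Applied to the form of Lemma \ref{lem:dual}, whose exponents $Q(\gamma)$ are non-negative, the theorem recovers the bound $\kappa(L)\leq n/2$.

\section{The proof of Theorem \ref{th:Main}}\label{sec:proof}

The proof rests on two lemmas. On $\RR^n$ the uncertainty principle is proved by integrating by parts against the position vector field. The first lemma provides a periodic substitute for this field.

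\begin{lemma}\label{lem:field}
For every $y>0$ there is a smooth $L$-periodic vector field $\xi$ on $L\otimes\RR$ such that, at every point $a$,
$$
2\dv\xi-2\pi y|\xi|^2\geq 2n-2\pi y\dist(a,L)^2-8\log\theta_L(y/8).
$$
\end{lemma}

\begin{proof}
Integrality plays no role here, so we rescale the lattice and assume that $2\pi y=1$. Then $\theta:=\theta_L(y/8)=\sum_{v\in L}e^{-|v|^2/16}$. For a point $a$ we define a probability distribution on $L$, its mean and its variance by
$$
p_v=\frac{e^{-|a-v|^2/8}}{Z},\quad Z=\sum_{v\in L}e^{-|a-v|^2/8},\qquad \bar v=\sum_vp_vv,\qquad V=\sum_vp_v|v-\bar v|^2 .
$$
The field $\xi(a)=a-\bar v$ is smooth and periodic. The Jacobian matrix of $\bar v$ is one quarter of the covariance matrix of $(p_v)$. Therefore
\begin{equation}\label{eq:xi}
\dv\xi=n-\frac V4,\qquad |\xi|^2=\sum_vp_v|a-v|^2-V .
\end{equation}
Let $S=-\sum_v p_v\log p_v$. Since $Z\geq e^{-\dist(a,L)^2/8}$, we have
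$$
\sum_vp_v|a-v|^2=8S-8\log Z\leq 8S+\dist(a,L)^2 .
$$
On the other hand, Jensen's inequality gives
$$
S-\frac{V}{16}=\sum_vp_v\log\frac{e^{-|v-\bar v|^2/16}}{p_v}\leq\log\sum_{v}e^{-|v-\bar v|^2/16}\leq\log\theta .
$$
The last step holds because a periodized Gaussian has positive Fourier coefficients and so is largest at the origin. Hence $|\xi|^2\leq\dist(a,L)^2-V/2+8\log\theta$. When this is combined with \eqref{eq:xi}, the terms in $V$ cancel and the lemma follows.
\end{proof}

The second lemma bounds $m_f$ from below up to a function of weight $2$, which Lemma \ref{lem:weight2} will remove. The identity \eqref{eq:fisher} in its proof is the analogue for theta functions of an identity of Carlen for the Fock space \cite{Car91}.

\begin{lemma}\label{lem:uncertainty}
Let $f$ be as in Lemma \ref{lem:dual}, and let $m_f=\sum_\gamma Q(\gamma)|f_\gamma|^2/\|f\|^2$. There is a function $\beta$ satisfying the hypotheses of Lemma \ref{lem:weight2} such that, for all $\tau\in\HH$,
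\begin{equation}\label{eq:uncertainty}
4\pi\,m_f(\tau)\geq\frac1y\Big(\frac n2-8\log\theta_L(y/8)\Big)+\frac1\pi\re\beta(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle\,\cdot\,\rangle$ denote the mean over the torus $A_\tau=(L\otimes\CC)/(L\tau+L)$. We define
$$
s(\tau,\zz)=\sum_\gamma\overline{f_\gamma(\tau)}\,\vartheta_\gamma(\tau,\zz),\qquad P(\tau,\zz)=|s(\tau,\zz)|^2\,W,\qquad W=C(\tau)\,e^{-2\pi|\im\zz|^2/y}.
$$
For each $\tau$, the function $s$ is holomorphic in $\zz$ and not identically zero, and $P$ is a function on $A_\tau$. We choose $C(\tau)>0$ so that $\langle P\rangle=1$. By \eqref{eq:theta}, \eqref{eq:f} and the unitarity of $\rho(g)$,
\begin{equation}\label{eq:P}
P\big(g\tau,\zz/j(g,\tau)\big)=P(\tau,\zz).
\end{equation}
We write $\zz=u+iya$ with $u,a\in L\otimes\RR$, and estimate $\langle P\dist(a,L)^2\rangle$ from both sides.

By Parseval's identity, the mean of $P$ over $u$ is proportional to $\sum_\gamma|f_\gamma|^2\sum_{\ell\in\gamma}e^{-2\pi y|a+\ell|^2}$. Let $\ell_\gamma$ be a shortest vector of $\gamma$. Unfolding the sum over $\ell\in\gamma$ and using $\dist(a,L)\leq|a|$, we obtain
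\begin{equation}\label{eq:upper}
\langle P\dist(a,L)^2\rangle\leq\sum_\gamma\frac{|f_\gamma|^2}{\|f\|^2}\,(2y)^{n/2}\int_{L\otimes\RR}|a|^2e^{-2\pi y|a+\ell_\gamma|^2}da=2m_f+\frac{n}{4\pi y}.
\end{equation}

For the lower bound, let $z_1,\dots,z_n$ be the coordinates of $\zz$ in a real orthonormal basis. Put $\partial_j=\partial/\partial z_j$ and $D_js=\partial_js+2\pi i(\im z_j/y)s$. Direct differentiation gives
$$
\partial_jP=(D_js)\,\bar s\,W,\qquad \bar\partial_j\partial_jP=|D_js|^2W-\frac\pi yP .
$$
Outside the zero set of $s$ we have $|\partial_jP|^2/P=|D_js|^2W$, which is bounded on $A_\tau$. Since $\bar\partial_j\partial_jP$ has mean zero,
\begin{equation}\label{eq:fisher}
\sum_{j=1}^n\Big\langle\frac{|\partial_jP|^2}{P}\Big\rangle=\frac{\pi n}{y}.
\end{equation}
We now define
$$
\beta(\tau)=\sum_{j=1}^n\Big\langle\frac{(\partial_jP)^2}{P}\Big\rangle .
$$
This function has weight $2$ by \eqref{eq:P}, and $|\beta|\leq\pi n/y$ by \eqref{eq:fisher}. As $P$ is real, $\partial P/\partial a_j=-2y\im\partial_jP$. The identity $2(\im\alpha)^2=|\alpha|^2-\re(\alpha^2)$ then gives
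\begin{equation}\label{eq:half}
\frac{1}{2\pi y}\Big\langle\frac{|\nabla_aP|^2}{P}\Big\rangle=n-\frac y\pi\re\beta .
\end{equation}
Let $\xi=\xi(a)$ be the field of Lemma \ref{lem:field}, which is well defined on $A_\tau$. We expand $\langle|\nabla_aP+2\pi yP\xi|^2/P\rangle\geq0$ and integrate the mixed term by parts. This yields
$$
\frac{1}{2\pi y}\Big\langle\frac{|\nabla_aP|^2}{P}\Big\rangle\geq\big\langle P\,(2\dv\xi-2\pi y|\xi|^2)\big\rangle\geq 2n-2\pi y\langle P\dist(a,L)^2\rangle-8\log\theta_L(y/8).
$$
Inserting \eqref{eq:upper} and \eqref{eq:half}, we arrive at
$$
n-\frac y\pi\re\beta\geq 2n-4\pi y\,m_f-\frac n2-8\log\theta_L(y/8),
$$
which is \eqref{eq:uncertainty}.
\end{proof}

To estimate the theta series we use two results of Regev and Stephens-Davidowitz.
\begin{itemize}
\item[(a)] An integral lattice of rank $n$ has at most $2\binom{n+2m-2}{2m-1}$ vectors with $(v,v)=m\geq1$ \cite[Theorem 1.1]{RS23}.
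\item[(b)] If every sublattice of a Euclidean lattice $K$ of rank $n$ has determinant at least $1$, then $\theta_K(100(\log n+2)^2)\leq3/2$ \cite[Theorem 1.2]{RS24}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:Main}]
By \eqref{eq:pi3}, $d\nu=\frac3\pi\Theta'(y)\frac{dy}{y}$ is a probability measure on $(0,\infty)$.

(1) Let $f$ be dual to a generator of weight $\kappa(L)$. By Theorem \ref{th:valence}, Lemma \ref{lem:uncertainty} and Lemma \ref{lem:weight2},
$$
\frac n2-\kappa(L)\geq\frac3\pi\int_0^\infty\!\!\int_0^14\pi\,m_f\,\Theta'(y)\,dx\,dy\geq\frac n2-8\int_0^\infty\log\theta_L(y/8)\,d\nu .
$$
This is \eqref{eq:main}.

(2) For $y\leq1$, equation \eqref{eq:derivative} gives $\Theta'(y)\leq4\pi^2y^{-3}\sum_d d^4e^{-\pi d^2/y}\leq40y^{-3}e^{-\pi/y}$. Hence
\begin{equation}\label{eq:tail}
d\nu\leq39\,y^{-4}e^{-\pi/y}dy\quad\text{on }(0,1].
\end{equation}
Put $X=e^{-\pi y/2}$. By (a),
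$$
\theta_L(y)\leq1+\sum_{m\geq1}\Big[\binom{n+2m-2}{2m-1}X^{2m-1}+\binom{n+2m-1}{2m}X^{2m}\Big]=(1-X)^{-n},
$$
so $\log\theta_L(y)\leq n/(e^{\pi y/2}-1)$. Since $\theta_{L(t)}(y)=\theta_L(ty)$, part (1) gives
$$
\kappa(L(t))\leq8n\int_0^\infty\frac{d\nu}{e^{\pi ty/16}-1}.
$$
For $t<25$ the claim follows from $\kappa\leq n/2$, so let $t\geq25$. The range $y\geq1$ contributes at most $8n/(e^{\pi t/16}-1)\leq9ne^{-\sqrt t}$. For $y\leq1$ we use
$$
\frac{1}{e^{\pi ty/16}-1}\leq\Big(1+\frac{16}{\pi ty}\Big)e^{-\pi ty/16}\leq\frac{1.21}{y}e^{-\pi ty/16},\qquad \frac{4}{\pi y}+\frac{\pi ty}{16}\geq\sqrt t .
$$
By \eqref{eq:tail}, this range contributes at most
$$
8\cdot39\cdot1.21\,ne^{-\sqrt t}\int_0^\infty y^{-5}e^{-(\pi-4/\pi)/y}dy=\frac{8\cdot39\cdot1.21\cdot6}{(\pi-4/\pi)^4}\,ne^{-\sqrt t}<187\,ne^{-\sqrt t}.
$$
This proves the bound. If $t>\log^2(200n)$, then the integer $\kappa(L(t))$ is less than $1$.

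(3) Let $\mu=4000(\log n+5)^3$ and $y_1=1/(\log n+5)$. We apply (b) to $L(1/\mu)$. Since $100(\log n+2)^2/\mu\leq y_1/40$, we get $\theta_L(y_1/40)\leq3/2$, and therefore
$$
\theta_L(y_1/8)-1\leq\big(\theta_L(y_1/40)-1\big)^5\leq\frac1{32}.
$$
The function $\theta_L(y)$ decreases, and $y^{n/2}\theta_L(y)$ increases by Poisson summation. So $\log\theta_L(y/8)$ is at most $1/32$ for $y\geq y_1$, and at most $1/32+\frac n2\log(y_1/y)\leq1/32+n/(2y)$ for $y\leq y_1$. By part (1) and \eqref{eq:tail},
$$
\kappa(L)\leq\frac14+156\,n\int_0^{y_1}y^{-5}e^{-\pi/y}dy\leq\frac14+\frac{156\cdot6}{(\pi-1)^4}\,ne^{-1/y_1}\leq\frac14+45e^{-5}<1. \qedhere
$$
\end{proof}

\section{Generators of positive weight}\label{sec:counter}

Both parts of Theorem \ref{th:counter} exploit the fact that, by \eqref{eq:h}, the module $J^{\w}_{*,L}$ depends only on the rank, the discriminant form and the coset minima $Q(\gamma)$.

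\begin{proof}[Proof of Theorem \ref{th:counter} (1)]
For $r\geq0$, let $D_{8r+2}\subset\ZZ^{8r+2}$ be the usual root lattice, and let $\ZZ e$ be a lattice with $(e,e)=6$. Put $\sigma=(\frac12,\dots,\frac12)$ and $\varepsilon=(1,0,\dots,0)$. We define
$$
L_r=(D_{8r+2}\oplus\ZZ e)+\ZZ\big(\sigma+\tfrac12e\big).
$$
Since $|\sigma+e/2|^2=2r+2$, this is an even lattice of determinant $6$. Its discriminant group is generated by the class $\delta$ of $\varepsilon+e/6$, a vector of squared length $7/6$. Thus the discriminant form does not depend on $r$. Each class consists of two cosets of $D_{8r+2}\oplus\ZZ e$, and comparing their minima gives
$$
2Q(\pm\delta)=\min\Big(1+\frac16,\ 2r+\frac12+\frac23\Big)=\frac76,\qquad
2Q(\pm2\delta)=\min\Big(\frac23,\ 2r+\frac12+\frac16\Big)=\frac23 .
$$
These numbers do not depend on $r$ either. In odd weight the other two components $h_0$ and $h_{3\delta}$ vanish. By \eqref{eq:h}, the odd-weight part of $J^{\w}_{*,L_r}$ is therefore isomorphic to that of $J^{\w}_{*,L_0}$, with all weights raised by $4r$.

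Now $L_0\cong A_1\oplus A_2$. The generators for $A_1$ have weights $0,-2$ and those for $A_2$ have weights $0,-2,-3$ (see \cite{EZ85} and \cite[Lemma 4.1]{WW21}). So the odd generators for $L_0$ have weights $-3,-5$, and those for $L_r$ have weights $4r-3$ and $4r-5$.

Finally, let $r\geq1$. The root system $D_{8r+2}$ is then irreducible, so it lies in one summand of any orthogonal decomposition of $L_r$. A second summand would lie in $\RR e$ and would contain the projection $e/2$ of $\sigma+e/2$. Since $e/2\notin L_r$, the lattice is irreducible.
\end{proof}

For the second part, let $R(K)=\max_a\dist(a,K)$ denote the covering radius of a lattice $K$.

\begin{proposition}\label{prop:two}
Every even unimodular lattice $U$ of rank $n$ satisfies
$$
\kappa(U(2))\geq\frac n2-8R(U)^2 .
$$
\end{proposition}

\begin{proof}
The discriminant group of $U(2)$ is $\frac12U/U$. For a class $\gamma$, the number $Q(\gamma)$ is the least squared length of its vectors in the metric of $U$. Hence $Q(\gamma)\leq R(U)^2$.

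By Lemma \ref{lem:invertible}, some generator has $h_0\neq0$. Let $k$ be its weight. Since $U(2)$ has level $2$, the function $h_0$ is a weakly holomorphic modular form of weight $k-n/2$ on $\Gamma_0(2)$. It is holomorphic at $\infty$, and its expansion at the cusp $0$ is $2^{-n/2}\sum_\gamma h_\gamma$. Its order there, in the local parameter $q^{1/2}$, is at least $-2R(U)^2$. The valence formula for $\Gamma_0(2)$ gives $(k-n/2)/4\geq-2R(U)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter} (2)]
Lemma \ref{lem:covering} in the Appendix provides even unimodular lattices with $R(U)^2\leq(1+o(1))\frac{n}{2\pi e}$. For these, Proposition \ref{prop:two} gives
$$
\kappa(U(2))\geq\Big(\frac12-\frac{4}{\pi e}-o(1)\Big)n,\qquad\text{and}\qquad \frac12-\frac4{\pi e}=0.0316\ldots>\frac1{32}.
$$
By \eqref{eq:additive}, some irreducible summand $U_1$ of $U$ has $\kappa(U_1(2))>0$.
\end{proof}

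\begin{remark}
For $E_8$ and for the Leech lattice, the right side of Proposition \ref{prop:two} equals $-4$. So this obstruction is not visible in the computations of \cite{SW21a, SW21b}.
\end{remark}

\section{A conjecture}\label{sec:conj}

Let $t_0(n)$ be the least positive integer such that $\kappa(L(t))=0$ for all even positive definite lattices $L$ of rank $n$ and all $t\geq t_0(n)$. By \eqref{eq:additive}, it is non-decreasing in $n$. Theorems \ref{th:Main} and \ref{th:counter} show that
$$
3\leq t_0(n)\leq1+\log^2(200n)
$$
for all large $n$. We have not been able to close this gap. The Lefschetz theorem, by which the cube of an ample line bundle on an abelian variety is very ample in every dimension, suggests the following.

\begin{conjecture}
The sequence $t_0(n)$ is bounded.
\end{conjecture}

The inequality \eqref{eq:main} cannot prove this, because its right side is positive and additive under orthogonal sums. We also do not know the smallest rank in which the original conjecture fails. It is at least $3$ by \cite{EZ85, WW21} and at most $11$ by Theorem \ref{th:counter}.

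\appendix
\section{Unimodular lattices with small covering radius}

We start from a lattice given by Siegel's formula and improve it by the doubling argument of Rogers \cite{Rog59}. We then restore unimodularity by gluing on a lattice of small rank. Two standard results are used.
\begin{itemize}
\item[(c)] A lattice $K$ of rank $m$ satisfies $R(K)\leq m/(2\lambda)$, where $\lambda$ is the length of a shortest non-zero vector of $K'$ \cite[Theorem 2.2]{Ban93}.
\item[(d)] A finite quadratic form of signature $0 \bmod 8$ on a group with fewer than $m$ generators, where $8\mid m$, is the discriminant form of an even positive definite lattice of rank $m$ \cite[Corollary 1.10.2]{Nik80}.
\end{itemize}

\begin{lemma}\label{lem:covering}
As $n\to\infty$ through multiples of $8$, there are even unimodular lattices $U$ of rank $n$ with $R(U)^2\leq(1+o(1))\frac{n}{2\pi e}$.
\end{lemma}

\begin{proof}
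Let $p=\lceil\log n\rceil$, $m=n-8p$ and $k=m/2$. Let $B\subset\RR^m$ be the ball of volume $1$ centred at the origin. Its radius $b$ satisfies $b^2=(1+o(1))\frac{n}{2\pi e}$.

\emph{Step 1.} By Siegel's formula \cite[Chapter VII, \S6]{Ser73}, the weighted average of the theta series of the even unimodular lattices of rank $m$ is $E_k$. So the average number of vectors with $(v,v)=2j>0$ is
$$
\frac{(2\pi)^k\sigma_{k-1}(j)}{(k-1)!\,\zeta(k)}\leq\frac{2(2\pi)^kj^{k-1}}{(k-1)!}.
$$
Summing over $j$, we see that a centred ball contains on average at most $m$ times its volume of non-zero lattice vectors. The function $\chi(v)=\operatorname{vol}(B\cap(B+v))$ is radial and non-increasing, and has integral $1$. Hence $\sum_{v\neq0}\chi(v)$ has average at most $m$. The average number of non-zero vectors in $\frac12B$ is at most $m2^{-m}$. By Markov's inequality there is an even unimodular lattice $\Lambda$ of rank $m$ which has no non-zero vector in $\frac12B$ and satisfies $\sum_{v\in\Lambda}\chi(v)\leq2m+1$.

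The number of balls $B+v$, $v\in\Lambda$, containing a given point has mean $1$ and mean square $\sum_v\chi(v)$. By the Cauchy--Schwarz inequality, these balls cover a proportion at least $1/(2m+1)$ of space. By (c), $R(\Lambda)\leq m/b=O(\sqrt n)$.

\emph{Step 2.} Let $G=p^{-1}\Lambda/\Lambda$, and let $T\subset G$ be the set of points whose distance from $\Lambda$ exceeds $b+R(\Lambda)/p$. The Voronoi cells of $p^{-1}\Lambda$ around the points of $T$ miss $B+\Lambda$. So $T$ has density at most $1-1/(2m+1)$ in $G$.

The average of $|T\cap(T+x)|$ over $x\in G$ is $|T|^2/|G|$. Thus we can at least square the density by intersecting with a translate. After $3p$ such steps the density is at most $\exp(-2^{3p}/(2m+1))$. This is less than $p^{-m}$ for large $n$, since $2^{3p}\geq n^{2.07}$, and then the intersection is empty. Let $M$ be generated by $\Lambda$ and the $3p$ translations used. Every point of $p^{-1}\Lambda$ lies within $b+R(\Lambda)/p$ of $M$, so
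$$
R(M)\leq b+2R(\Lambda)/p=(1+o(1))\,b .
$$

\emph{Step 3.} The dual lattice $K=M'$ is contained in $\Lambda$ and is therefore even. The groups $M/\Lambda$ and $\Lambda/K$ are dual to each other, and each is generated by $3p$ elements and killed by $p$. So $K'/K$ is generated by $6p$ elements and killed by $p^2$. By (d), there is an even positive definite lattice $F$ of rank $8p$ whose discriminant form is opposite to that of $K$. Since $p^2F'\subset F$, every non-zero vector of $F'$ has length at least $1/p$, and (c) gives $R(F)\leq4p^2$.

Gluing $K$ and $F$ produces an even unimodular lattice $U\subset M\oplus F'$ of rank $n$. It projects onto $M$ with kernel $F$. Hence $R(U)^2\leq R(M)^2+R(F)^2\leq(1+o(1))\,b^2$.
\end{proof}

\end{document}
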